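# Eventual smoothness and convergence to Killing fields for Navier–Stokes flows in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao, Simonett and Wilke proved that on a compact surface with Navier boundary conditions, every finite-energy Navier–Stokes flow converges exponentially to a Killing field. In dimension $n\ge3$ they proved this for data close to a Killing field in a critical norm. We remove the restrictions on dimension and size. On a compact Riemannian manifold of any dimension, with Navier or no-slip conditions, every Leray–Hopf solution becomes smooth up to the boundary after a time logarithmic in its energy. It then converges in every $C^k$ norm, at the optimal uniform exponential rate, to the Killing projection of its datum. We also extend Leray's bound on the regularity time in $\mathbb R^n$ from $n\le4$ to all dimensions. The proof steers a smooth solution exactly onto the weak solution by a small force.

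## 1. Introduction

### 1.1 Setting

Let $(M,g)$ be a smooth, compact, connected, oriented Riemannian manifold of dimension $n\ge2$, with possibly empty boundary $\Sigma$ and outer unit normal $\nu$. Write $\Sigma=\Sigma_N\sqcup\Sigma_D$, where each part is a union of components. Let $0\le\alpha\in C^\infty(\Sigma_N)$. With $Du=\frac12(\nabla u+\nabla u^{\mathsf T})$, consider

$$
\begin{aligned}
&\partial_tu+\nabla_uu-2\operatorname{div}Du+\nabla p=0,\qquad \operatorname{div}u=0 &&\text{in }M,\\
&u\cdot\nu=0,\qquad (2(Du)\nu)_{\tan}+\alpha u=0&&\text{on }\Sigma_N,\\
&u=0&&\text{on }\Sigma_D.
\end{aligned}\tag{1.1}
$$

The viscosity is normalized to one by rescaling $u$ and $t$. The problem in [1] is the case of $\Sigma_D=\emptyset$ and constant $\alpha$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(M)$ inner product and norm. Set

$$
W=\{v\in H^1(M;TM): v\cdot\nu=0\text{ on }\Sigma_N,\ v=0\text{ on }\Sigma_D\},
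$$
$$
V=\{v\in W:\operatorname{div}v=0\},\qquad \mathcal V=V\cap\bigcap_kH^k,\qquad H=\overline V^{L^2}=L^2_\sigma .
$$

The Stokes operator $A$ is the nonnegative self-adjoint operator in $H$ associated with the form

$$
a(v,\varphi)=2(Dv,D\varphi)+\int_{\Sigma_N}\alpha\,v\cdot\varphi,\qquad v,\varphi\in V.
$$

It has compact resolvent. Its kernel $\mathcal K$ consists of the Killing fields that are tangent to $\Sigma$ and vanish on $\Sigma_D\cup\{\alpha>0\}$. Let $\Pi$ be the orthogonal projection onto $\mathcal K$, and let $\lambda$ be the least positive eigenvalue of $A$.

A **Leray–Hopf solution** with datum $u_0\in H$ is a field $u\in C_w([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ with $u(0)=u_0$ and the following two properties. First, for all $\varphi\in\mathcal V$ and $0\le s\le t$,

$$
(u(t),\varphi)-(u(s),\varphi)=\int_s^t\big[(u\otimes u,\nabla\varphi)-a(u,\varphi)\big].\tag{1.2}
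$$

Second, there is a set $\mathcal G\subset[0,\infty)$ of full measure, containing $0$, such that

$$
\|u(t)\|^2+2\int_s^ta(u,u)\le\|u(s)\|^2\qquad(s\in\mathcal G,\ t\ge s).\tag{1.3}
$$

Such solutions exist for every $u_0\in H$ and every $n$, by Hopf's construction (recalled in Section 2).

### 1.2 Previously known results

**Manifolds with boundary.** Shao, Simonett and Wilke [1, Theorem 6.6] proved that for $n=2$ every solution with $u_0\in H$ is global and converges to $\Pi u_0$ in $W^{2,q}$ at some exponential rate. For $n\ge3$ they proved global existence and exponential convergence for data close to $\mathcal K$ in the critical space $B^{n/q-1}_{qp}$ [1, Theorem 6.7, Corollary 6.9]. They also note that strong solutions converge if they are global [1, Remark 6.8]. Their method does not cover the no-slip condition. Conservation of the Killing component appears earlier in Samavaki and Tuomela [4].

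**Large data in bounded domains of $\mathbb R^3$.** Kelliher, Lacave, Lopes Filho, Nussenzveig Lopes and Titi [2] proved exponential convergence of weak solutions with Navier conditions, to zero or to a rigid rotation. Feng, Wang and Xu [3] settled a remaining case and allowed any nonnegative $\alpha\in L^\infty$. These results permit rougher friction than we do, but they give convergence in $L^2$ only.

**Eventual regularity.** Leray [5] proved that his solutions in $\mathbb R^3$ are smooth for $t>C\|u_0\|^4$. In $\mathbb R^4$ the corresponding time is $C\|u_0\|^2$; see Kato [6], and Braz e Silva, Zingano and Zingano [8] for explicit constants. For three-dimensional domains with the no-slip condition, see Heywood [7].

The classical argument finds a time at which $\|u(t)\|_{L^n}$ is small and then applies the small-data theory. It rests on the embedding $H^1\subset L^n$, which fails for $n\ge5$. I know of no earlier eventual regularity theorem for general finite-energy data when $n\ge5$, even on a flat torus.

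### 1.3 New results

Constants depend only on $(M,g)$, the boundary conditions and the indicated indices, unless stated otherwise.

**Theorem 1.** *Let $n\ge2$. There are constants $c\in(0,1]$ and $C_{j,l}$ with the following property. Let $u$ be any Leray–Hopf solution, and put $u_*=\Pi u_0$ and $d=\|u_0-u_*\|$. For $0<r\le c/(1+\|u_*\|)$, set*

$$
T_r=r^2+\frac1\lambda\log^+\frac{d}{c\,r^{(n-2)/2}}.
$$

*Then $u\in C^\infty([T_r,\infty)\times M)$, up to the boundary, and for all $j,l\ge0$ and $t\ge T_r$,*

$$
\|\partial_t^j\nabla^l(u(t)-u_*)\|_{L^\infty}\le C_{j,l}\,r^{-n/2-2j-l}\,d\,e^{-\lambda t}.\tag{1.4}
$$

*The rate $\lambda$ cannot be replaced by a larger one.*

Two choices of $r$ are of particular interest.

* With the largest admissible $r$, every Leray–Hopf solution is smooth for $t\ge C+\frac{n}{2\lambda}\log(1+\|u_0\|)$.
* If $n\ge3$ and $0<d\le c^{n/2}(1+\|u_*\|)^{-(n-2)/2}$, take $r=(d/c)^{2/(n-2)}$. Then $u$ is smooth for $t\ge(d/c)^{4/(n-2)}$.

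Theorem 1 follows from a regularity criterion that requires closeness only in the energy norm. Put $m_0=2n+4$. For a smooth field $U$ on $[0,r^2]\times M$, define

$$
[U]_m=\sum_{2j+l\le m}r^{1+2j+l}\|\partial_t^j\nabla^lU\|_{L^\infty((0,r^2)\times M)}.
$$

**Theorem 2.** *There is $\varepsilon_0>0$ with the following property. Let $0<r\le1$, let $U$ be a smooth solution of (1.1) on $[0,r^2]$, and let $u$ be a Leray–Hopf solution. Suppose that*

$$
[U]_{m_0}\le\varepsilon_0,\qquad \varepsilon:=\|u_0-U(0)\|\le\varepsilon_0\,r^{(n-2)/2}.
$$

*Then $u$ is smooth on $[\frac34r^2,r^2]\times M$, and on this set*

$$
|\partial_t^j\nabla^l(u-U)|\le C\,r^{-n/2-2j-l}\,\varepsilon .
$$

*Here $C$ depends on $j$, $l$ and an upper bound for $[U]_{m_0+2j+l}$.*

Every fixed smooth solution $U$, however large, satisfies the first hypothesis once $r$ is small.

**Theorem 3.** *Let $n\ge3$ and $u_0\in L^2_\sigma(\mathbb R^n)$. There are constants $C_n$ and $C_{n,j,l}$, independent of $u_0$, for which the following hold.*

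*(a) Every solution of (1.2)–(1.3) on $\mathbb R^n$ with datum $u_0$ is smooth for $t>C_n\|u_0\|^{4/(n-2)}$. For such $t$,*

$$
\|\partial_t^j\nabla^lu(t)\|_{L^\infty}\le C_{n,j,l}\,t^{-n/4-j-l/2}\|u_0\|.\tag{1.5}
$$

*(b) There exists a weak solution on $\mathbb R^n$ with datum $u_0$ that satisfies (1.3) for $s=0$ and has the properties in (a).*

For $n\le4$, the qualitative content of Theorem 1 could also be reached by adapting Leray's argument, and the regularity time in Theorem 3 is classical. The essential novelty is the range $n\ge5$. Nothing is claimed about uniqueness, or about regularity before the stated times.

### 1.4 Method

We never look for a time at which $u$ is small in a critical space. Instead we apply a small force to $U$ and steer it onto $u$.

The force acts on a sequence of dyadically shrinking time intervals. On the first half of each interval, it cancels the low modes of the difference between the two solutions, up to a small error. On the second half, the energy inequality damps the high modes. The difference shrinks so fast that the forces are summable in a high Sobolev norm. When the intervals are exhausted, the two solutions coincide.

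The relative energy inequality goes back to Leray and Serrin [5, 11], and the splitting into a regular part and a finite-energy part to Calderón [12]. Synchronization through low modes is an idea of Foias and Prodi [13], used for feedback by Azouani, Olson and Titi [14]. Alternating control and dissipation on shrinking intervals is the strategy of Lebeau and Robbiano [15] for the heat equation.

## 2. Preliminaries

We use three standard facts.

**(K) Korn's inequality** [1, proof of Lemma B.3]. For $v\in V$, $\ \|v\|_{H^1}^2\le C(a(v,v)+\|v\|^2)$.

**(R) Stationary regularity.** Let $k\ge0$, $F\in H^k$ and $v\in V$, with $a(v,\varphi)=(F,\varphi)$ for all $\varphi\in V$. Then $v\in H^{k+2}$ and $\|v\|_{H^{k+2}}\le C_k(\|F\|_{H^k}+\|v\|)$. A proof in the present generality is given in the Appendix.

**(S) Interpolation.** $\|\psi\|_{H^l}^2\le C_l\|\psi\|\|\psi\|_{H^{2l}}$ and $\|\psi\|_{L^\infty}^2\le C\|\psi\|\|\psi\|_{H^n}$.

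These facts also hold on $\mathbb R^n$, by the Fourier transform. The proof of Theorem 2 makes no other use of compactness of $M$, so **Theorem 2 holds on $\mathbb R^n$ as well**. Throughout Sections 2–5, a *smooth* field is one that is $C^\infty$ in time with values in every $H^k$.

Let $P_\mu=\mathbf 1_{[0,\mu]}(A)$. Iterating (R) gives $\|v\|_{H^{2l}}\le C_l\|(1+A)^lv\|$. By (S) and the spectral theorem,

$$
\|\nabla\varphi\|\le C\mu^{1/2}\|\varphi\|,\qquad \|\nabla\varphi\|_{L^\infty}\le C\mu^{(n+2)/4}\|\varphi\|\qquad(\varphi\in P_\mu H,\ \mu\ge1),\tag{2.1}
$$

$$
\|\partial_t^j\nabla^le^{-tA}v\|\le C_{j,l}\,t^{-j-l/2}\|v\|\qquad(v\in H,\ 0<t\le1).\tag{2.2}
$$

Also $P_\mu H\subset\mathcal V$, so $\mathcal V$ is dense in $V$.

**Existence on compact $M$** ([9]; see also [10]). Take a Galerkin basis in $\mathcal V$ whose span is $C^1$-dense in $\mathcal V$. The approximations satisfy the energy equality, and their pairings with each basis element are equi-Lipschitz in time. A subsequence therefore converges weakly in $H$ at every time and weakly in $L^2_{\rm loc}V$. Since $V\subset H$ is compact, it also converges strongly in $L^2_{\rm loc}H$. This gives (1.2). Along a further subsequence the convergence is strong in $H$ at $s=0$ and at almost every $s$. For these $s$, lower semicontinuity gives (1.3).

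### The relative energy

A *smooth flow with force $f$* is a smooth field $Z$, with $Z(t)\in V$, such that

$$
(\partial_tZ,\varphi)+a(Z,\varphi)=(Z\otimes Z,\nabla\varphi)+(f,\varphi)\qquad(\varphi\in V).\tag{2.3}
$$

For $f=0$ these are exactly the smooth solutions of (1.1).

Fix a Leray–Hopf solution $u$. A Riemann-sum argument extends (1.2) to smooth time-dependent test fields with values in $V$, with the additional integrand $(u,\partial_t\varphi)$.

To avoid exceptional times, define

$$
E(t)=\inf_{s\in\mathcal G\cap[0,t]}\Big(\|u(s)\|^2-2\int_s^ta(u,u)\Big).
$$

By (1.3), $E(t)\ge\|u(t)\|^2$, with equality on $\mathcal G$. By definition, $E(t)+2\int_0^ta(u,u)$ is nonincreasing. For a smooth flow $Z$, put

$$
y_Z(t)=E(t)-2(u(t),Z(t))+\|Z(t)\|^2 .
$$

Then $y_Z(t)\ge\|u(t)-Z(t)\|^2$ for every $t$, with equality at $t=0$ and almost everywhere.

We write $y'\le\beta$ to mean that $y(t)-y(s)\le\int_s^t\beta$ for **all** $s\le t$. Such a $y$ is the sum of an absolutely continuous function and a nonincreasing one. Hence Gronwall's lemma applies to $y'\le by+\gamma$ for a constant $b$ of either sign.

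**Lemma 4.** *Let $Z$ be a smooth flow with force $f$, and let $w=u-Z$. Then*

$$
y_Z'\le-2a(w,w)-2(w\otimes w,\nabla Z)-2(f,w).\tag{2.4}
$$

*Proof.* We have $E'\le-2a(u,u)$ and $\frac d{dt}\|Z\|^2=-2a(Z,Z)+2(f,Z)$. Test (1.2) with $Z$ and (2.3) with $u(t)$. This gives

$$
\frac d{dt}(u,Z)=-2a(u,Z)+(f,u)+(u\otimes u,\nabla Z)+(Z\otimes Z,\nabla u).
$$

Since $Z$ and $w$ are divergence free and tangent to $\Sigma$, the last two terms add up to

$$
(\nabla_uZ,u)-(\nabla_ZZ,u)=(\nabla_wZ,u)=(\nabla_wZ,w).
$$

All integrals converge because $Z$ and $\nabla Z$ are bounded. Combining the three relations gives (2.4). ∎

## 3. Smooth flows with a small force

Fix $0<r\le1$ and put $I=(0,r^2)$. No constant below depends on $r$.

For an interval $J\subset I$ of length at least $r^2/4$, let $X^m(J)$ be the space of tensor fields with finite norm

$$
\|v\|_{m,J}=\sum_{2j+l\le m}r^{2j+l-1}\|\partial_t^j\nabla^lv\|_{L^2(J\times M)}.
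$$

We omit $J$ when $J=I$. Let $X_0^m\subset X^m(I)$ be the closed subspace of fields whose extension by zero to $t<0$ still has all these derivatives in $L^2$.

By (S), $\|\psi\|_{L^\infty}\le Cr^{-n/2}\sum_{l\le n}r^l\|\nabla^l\psi\|$. Combining this with the one-dimensional Sobolev inequality in time gives

$$
r^{2j+l}\|\partial_t^j\nabla^lv\|_{L^\infty(J\times M)}\le C_{j,l}\,r^{-n/2}\|v\|_{n+2+2j+l,\,J}.\tag{3.1}
$$

Now let $m\ge m_0$, and expand a derivative of $v\otimes v'$ of weight $2j+l\le m$ by the Leibniz rule. In each term, one factor has weight at most $m/2$. Since $n+2+m/2\le m$, that factor can be estimated by (3.1). Hence

$$
\|v\otimes v'\|_{m,J}\le C_mr^{-n/2}\|v\|_{m,J}\|v'\|_{m,J}.
$$

Given a smooth solution $U$ on $[0,r^2]$, put $Q(v)=v\otimes v+U\otimes v+v\otimes U$. For $m\ge m_0$ we obtain

$$
r\|Q(v)-Q(v')\|_{m,J}\le C_m\Big([U]_m+r^{1-n/2}\big(\|v\|_{m,J}+\|v'\|_{m,J}\big)\Big)\|v-v'\|_{m,J}.\tag{3.2}
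$$

If $v$ is tangent to $\Sigma$, then $Q(v)\nu=0$ on $\Sigma$.

For a vector field $f$ and a symmetric 2-tensor $G$ in $L^2(I\times M)$, let $v=\mathcal S(f,G)$ be the unique solution in $L^2(I;V)\cap H^1(I;V')$ of

$$
\langle\partial_tv,\varphi\rangle+a(v,\varphi)=(f,\varphi)+(G,\nabla\varphi)\quad(\varphi\in V),\qquad v(0)=0.
$$

**Lemma 5.** *Let $m\ge1$ and $f,G\in X_0^m$, with $G\nu=0$ on $\Sigma$. Then $v=\mathcal S(f,G)$ belongs to $X_0^{m+1}$, and*

$$
\|v\|_{m+1}\le C_m\big(r^2\|f\|_m+r\|G\|_m\big).
$$

*Proof.* Put $N=r^2\|f\|_m+r\|G\|_m$ and $F=f-\operatorname{div}G$. Since $G\nu=0$, the right-hand side of the equation equals $(F,\varphi)$. Moreover $r^2\|F\|_{m-1}\le CN$.

Testing with $v$ and using (K) gives, for some $\kappa>0$,

$$
\frac d{dt}\|v\|^2+\kappa\|\nabla v\|^2\le C\big(r^{-2}\|v\|^2+r^2\|f\|^2+\|G\|^2\big).
$$

Gronwall's lemma yields the first of the two estimates

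$$
\|v\|_1\le C\big(r^2\|f\|_0+r\|G\|_0\big),\qquad \|\partial_tv\|_0\le\|F\|_0 .\tag{3.3}
$$

The second follows by testing with $\partial_tP_\mu v$ and letting $\mu\to\infty$.

Extend all fields by zero to $t<0$. The equation is autonomous, so backward difference quotients give $\partial_t^jv=\mathcal S(\partial_t^jf,\partial_t^jG)$ for $2j\le m$. By (3.3),

$$
r^{2j}\|\partial_t^jv\|_1\le CN\quad(2j\le m),\qquad r^{2j+2}\|\partial_t^{j+1}v\|_0\le CN\quad(2j\le m-1).
$$

These inequalities bound all terms of $\|v\|_{m+1}$ with $l\le1$.

Now let $l\ge2$ and $2j+l\le m+1$. For almost every $t$,

$$
a(\partial_t^jv,\varphi)=(\partial_t^jF-\partial_t^{j+1}v,\varphi)\qquad(\varphi\in V).
$$

Thus (R) gives

$$
\|\partial_t^jv\|_{H^l}\le C\big(\|\partial_t^jF\|_{H^{l-2}}+\|\partial_t^{j+1}v\|_{H^{l-2}}+\|\partial_t^jv\|\big).
$$

Multiply by $r^{2j+l-1}$ and take the $L^2(I)$ norm. Since $r\le1$, the first and third terms are at most $CN$. The second has two fewer spatial derivatives and the same weight, $2(j+1)+(l-2)=2j+l$. Induction on $l$ completes the proof. ∎

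**Lemma 6.** *There are $c_0,C_0>0$ with the following property. Let $U$ be a smooth solution on $[0,r^2]$. Let $f$ be smooth on $[0,r^2]$ and vanish near $t=0$. Put $\delta=r^2\|f\|_{m_0}$, and assume $[U]_{m_0}+r^{1-n/2}\delta\le c_0$. Then there is a smooth flow $Z$ on $[0,r^2]$ with force $f$ and $Z(0)=U(0)$, satisfying*

$$
\|Z-U\|_{m_0}\le C_0\delta,\qquad r\|Z\|_{L^\infty}+r^2\|\nabla Z\|_{L^\infty}\le C_0\big([U]_{m_0}+r^{1-n/2}\delta\big).
$$

*If two such forces agree on $[0,t]$, then so do the corresponding flows.*

*Proof.* We seek $Z=U+v$ with $v=\mathcal S(f,Q(v))$. By Lemma 5 and (3.2), for suitable $C$ and small $c_0$, the right-hand side is a contraction of the set

$$
\{v\in X_0^{m_0}\cap L^2(I;V):\ \|v\|_{m_0}\le C\delta\}.
$$

Its fixed point satisfies the first bound. The second bound follows from (3.1).

If $v\in X_0^m$ with $m\ge m_0$, then $Q(v)\in X_0^m$, and Lemma 5 gives $v\in X_0^{m+1}$. Thus $v$ is smooth.

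Finally, two smooth flows satisfy $\frac d{dt}\|Z-Z'\|^2\le2\|\nabla Z\|_{L^\infty}\|Z-Z'\|^2$ as long as their forces agree. This proves the last claim. ∎

## 4. One steering step

Fix $\zeta\in C_c^\infty((\frac14,\frac12))$ with $\int\zeta=1$.

**Lemma 7.** *For every $\theta\in(0,1)$ there is $\eta\in(0,1]$ with the following property. Let $u$ be a Leray–Hopf solution, $s\ge0$ and $0<h\le1$. Let $Z$ be a smooth flow on $[s,s+h]$ with force*

$$
f(t)=\frac1h\,\zeta\Big(\frac{t-s}h\Big)\,e^{-(t-s)A}\big(u(s)-Z(s)\big).\tag{4.1}
$$

*Suppose that, on this interval and for some $\rho\ge0$,*

$$
h^{1/2}\|Z\|_{L^\infty}+h\|\nabla Z\|_{L^\infty}\le\eta,\qquad y_Z(s)\le\rho^2,\qquad \rho\le\eta\,h^{(n-2)/4}.\tag{4.2}
$$

*Then $y_Z(s+h)\le\theta^2\rho^2$.*

*Proof.* Relabel time so that the interval is $[0,h]$. Write $w=u-Z$ and $y=y_Z$. Let $\mu=\Lambda/h$, where $\Lambda\ge2$ will be chosen at the end. The constants $C$ below do not depend on $\Lambda$, $\eta$, $h$ or $\rho$.

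*Step 1: a rough bound.* We have $\|f(t)\|\le Ch^{-1}\rho$. By (2.4) and (4.2),

$$
y'\le2h^{-1}y+2\|f\|\,y^{1/2}\le3h^{-1}y+Ch^{-1}\rho^2.
$$

Therefore

$$
\|w(t)\|^2\le y(t)\le C\rho^2\qquad(0\le t\le h).\tag{4.3}
$$

*Step 2: the low modes.* Fix $t\in[h/2,h]$ and $\varphi\in P_\mu H$ with $\|\varphi\|=1$. Test the equations for $u$ and $Z$ with $\psi(\sigma)=e^{-(t-\sigma)A}\varphi$, $0\le\sigma\le t$. Since $(w,\partial_\sigma\psi)=a(w,\psi)$ for almost every $\sigma$,

$$
(w(t),\varphi)=(w(0),e^{-tA}\varphi)-\int_0^t(f,\psi)\,d\sigma+\int_0^t(w\otimes w+w\otimes Z+Z\otimes w,\nabla\psi)\,d\sigma .
$$

By (4.1) and self-adjointness,

$$
(f(\sigma),\psi(\sigma))=h^{-1}\zeta(\sigma/h)\,(w(0),e^{-tA}\varphi).
$$

Because $t\ge h/2$, the first two terms cancel exactly. Moreover $\psi(\sigma)\in P_\mu H$ and $\|\psi(\sigma)\|\le1$. Hence (2.1) and (4.3) give

$$
\begin{aligned}
\|P_\mu w(t)\|&\le Ch\big(\mu^{(n+2)/4}\rho^2+\mu^{1/2}\|Z\|_{L^\infty}\,\rho\big)\\
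&=C\big(\Lambda^{(n+2)/4}h^{-(n-2)/4}\rho+\Lambda^{1/2}h^{1/2}\|Z\|_{L^\infty}\big)\rho\\
&\le C\Lambda^{(n+2)/4}\eta\,\rho .
\end{aligned}\tag{4.4}
$$

The last line uses (4.2). Only the $L^1$ norm of $w\otimes w$ was needed, which is why the argument works in every dimension.

*Step 3: the high modes.* On $[h/2,h]$ the force vanishes. By the spectral theorem,

$$
a(w,w)\ge\mu\big(\|w\|^2-\|P_\mu w\|^2\big).
$$

Recall that $\|w\|^2=y$ almost everywhere and that $2h^{-1}\le\mu$. So on $[h/2,h]$, (2.4) yields

$$
y'\le-2\mu y+2\mu\|P_\mu w\|^2+2h^{-1}y\le-\mu y+2\mu\|P_\mu w\|^2 .
$$

Gronwall's lemma, (4.3) and (4.4) now give

$$
y(h)\le C\big(e^{-\Lambda/2}+\Lambda^{(n+2)/2}\eta^2\big)\rho^2 .
$$

Choose first $\Lambda$ large and then $\eta$ small, so that the right-hand side is at most $\theta^2\rho^2$. ∎

## 5. Proof of Theorem 2

**Step 1: constants.** Put

$$
\theta=2^{-n-4},\qquad h_k=2^{-k-2}r^2,\qquad t_0=0,\qquad t_{k+1}=t_k+h_k .
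$$

Then $t_k\uparrow r^2/2$. Let $\eta$ be given by Lemma 7 for this $\theta$.

For $b\in H$, define

$$
F_k[b](t)=h_k^{-1}\zeta\big((t-t_k)/h_k\big)\,e^{-(t-t_k)A}b\qquad(t_k<t<t_{k+1}),
$$

and extend it by zero. On its support $t-t_k\ge h_k/4$. By (2.2), it is smooth and

$$
\|\partial_t^j\nabla^lF_k[b](t)\|\le C_{j,l}\,h_k^{-1-j-l/2}\|b\|.
$$

Since $1+m_0/2=n+3$, there is a constant $C_1$, independent of $k$ and $r$, such that

$$
r^2\|F_k[b]\|_{m_0}\le\tfrac12C_1\,2^{(n+3)k}\|b\|.\tag{5.1}
$$

Choose $\varepsilon_0>0$ so that

$$
(1+C_1)\varepsilon_0\le c_0,\qquad C_0(1+C_1)\varepsilon_0\le\eta,\qquad 2^{(n-2)/2}\varepsilon_0\le\eta.\tag{5.2}
$$

**Step 2: iteration.** We construct smooth forces $f_k$, compactly supported in $(t_k,t_{k+1})$, and smooth flows $Z_k$ on $[0,r^2]$. The flow $Z_k$ has force $\sum_{i<k}f_i$ and initial value $U(0)$. They will satisfy

$$
r^2\|f_i\|_{m_0}\le C_12^{-i-1}\varepsilon\quad(i<k),\qquad y_{Z_k}(t_k)\le(\theta^k\varepsilon)^2.\tag{5.3}
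$$

For $k=0$ take $Z_0=U$. Then (5.3) holds because $y_U(0)=\varepsilon^2$.

Assume (5.3) for some $k$, and set

$$
f_k=F_k\big[u(t_k)-Z_k(t_k)\big].
$$

Since $\|u(t_k)-Z_k(t_k)\|\le\theta^k\varepsilon$, inequality (5.1) gives the required bound on $f_k$. In particular $r^2\|\sum_{i\le k}f_i\|_{m_0}\le C_1\varepsilon$. By (5.2), Lemma 6 provides $Z_{k+1}$, with

$$
\|Z_{k+1}-U\|_{m_0}\le C_0C_1\varepsilon,\qquad r\|Z_{k+1}\|_{L^\infty}+r^2\|\nabla Z_{k+1}\|_{L^\infty}\le\eta.\tag{5.4}
$$

Lemma 6 also gives $Z_{k+1}=Z_k$ on $[0,t_k]$. Hence $y_{Z_{k+1}}(t_k)=y_{Z_k}(t_k)$, and on $[t_k,t_{k+1}]$ the force of $Z_{k+1}$ has exactly the form (4.1).

We check (4.2) with $h=h_k$ and $\rho=\theta^k\varepsilon$. The first condition follows from (5.4), because $h_k\le r^2$. The second is (5.3). For the third, use $r^2=2^{k+2}h_k$:

$$
\theta^k\varepsilon\le\varepsilon_0\,\theta^k\,2^{(k+2)(n-2)/4}h_k^{(n-2)/4}\le2^{(n-2)/2}\varepsilon_0\,h_k^{(n-2)/4}\le\eta\,h_k^{(n-2)/4}.
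$$

Lemma 7 now gives (5.3) for $k+1$.

**Step 3: the limit.** On $[t_k,r^2]$ the flow $Z_k$ is unforced. For $k\ge1$, (2.4) and (5.4) give $y_{Z_k}'\le2r^{-2}y_{Z_k}$ there. Consequently

$$
\sup_{r^2/2\le t\le r^2}\|u(t)-Z_k(t)\|\le e\,\theta^k\varepsilon\longrightarrow0 .
$$

By (5.4), the fields $Z_k-U$ are bounded in $X^{m_0}$. By weak compactness, $v=u-U$ belongs to $X^{m_0}((r^2/2,r^2))$, and

$$
\|v\|_{m_0,(r^2/2,\,r^2)}\le C_0C_1\varepsilon.\tag{5.5}
$$

**Step 4: higher derivatives.** For $m\ge m_0$, put $J_m=(s_mr^2,r^2)$ with $s_m=\frac34-2^{m_0-m-2}$. Then $J_{m_0}=(r^2/2,r^2)$.

Suppose that $v\in X^m(J_m)$. Choose a smooth cutoff $\chi(t)$ that vanishes near $(-\infty,s_mr^2]$, equals $1$ on $J_{m+1}$, and satisfies $|\chi^{(j)}|\le C_{m,j}r^{-2j}$. The equations for $u$ and $U$, and the density of $\mathcal V$ in $V$, show that

$$
\chi v=\mathcal S\big(\chi'v,\ \chi Q(v)\big).
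$$

By Lemma 5 and (3.2), $v\in X^{m+1}(J_{m+1})$ and

$$
\|v\|_{m+1,J_{m+1}}\le C_m\big(1+[U]_m+r^{1-n/2}\|v\|_{m,J_m}\big)\|v\|_{m,J_m}.
$$

Since $r^{1-n/2}\varepsilon\le\varepsilon_0$, induction from (5.5) gives $\|v\|_{m,J_m}\le C\varepsilon$ for every $m\ge m_0$. Here $C$ depends on $m$ and on an upper bound for $[U]_m$.

Taking $m=m_0+2j+l$ and applying (3.1) gives the asserted estimate. By weak continuity, $u$ agrees with its smooth representative at every time in $[\frac34r^2,r^2]$. ∎

## 6. Proofs of Theorems 1 and 3

### Proof of Theorem 1

**Decay in $L^2$.** Every $z\in\mathcal K$ is smooth by (R). It satisfies $a(z,\cdot)=0$, and $\nabla z$ is antisymmetric. Testing (1.2) with $z$ therefore shows that $\Pi u(t)=u_*$ for all $t$.

Also $\nabla_{u_*}u_*=-\frac12\nabla|u_*|^2$, so $u_*$ is a stationary smooth solution. Apply Lemma 4 with $Z=u_*$. The term $(w\otimes w,\nabla u_*)$ vanishes by antisymmetry, and $a(w,w)\ge\lambda\|w\|^2$ because $w\perp\mathcal K$. Thus $y_{u_*}'\le-2\lambda y_{u_*}$, and

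$$
\|u(t)-u_*\|\le d\,e^{-\lambda t}\qquad(t\ge0).\tag{6.1}
$$

**Regularity.** Since $\mathcal K$ is finite dimensional,

$$
[u_*]_m\le C_m\,r\|u_*\|\le C_mc\qquad\text{for every }m.
$$

Choose $c\le\min(1,\varepsilon_0)$ so small that $C_{m_0}c\le\varepsilon_0$.

Given $t\ge T_r$, pick $s\in\mathcal G\cap(t-r^2,\,t-\frac34r^2)$. Then $u(s+\cdot)$ is a Leray–Hopf solution. By (6.1) and the definition of $T_r$,

$$
\|u(s)-u_*\|\le d\,e^{-\lambda s}\le c\,r^{(n-2)/2}.
$$

Theorem 2 applies with $U=u_*$, and $t$ lies in the interior of $[s+\frac34r^2,\,s+r^2]$. So $u$ is smooth near time $t$. Since $e^{-\lambda s}\le e^\lambda e^{-\lambda t}$, estimate (1.4) follows.

**Optimality of the rate.** Let $A\phi=\lambda\phi$ with $\|\phi\|=1$, and take $u_0=\delta\phi$. Then $u_*=0$. By (1.2) and (6.1),

$$
\Big|\frac d{dt}\big[e^{\lambda t}(u,\phi)\big]\Big|=e^{\lambda t}\,|(u\otimes u,\nabla\phi)|\le\|\nabla\phi\|_{L^\infty}\,\delta^2e^{-\lambda t}.
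$$

For small $\delta>0$, this gives $\|u(t)\|\ge(u(t),\phi)\ge\frac12\delta e^{-\lambda t}$ for all $t\ge0$. ∎

### Proof of Theorem 3

We may assume $u_0\ne0$. The rescaling $u_R(t,x)=R\,u(R^2t,Rx)$ preserves the class of Leray–Hopf solutions, and $\|u_R(0)\|=R^{1-n/2}\|u_0\|$.

(a) Suppose that $R^2\ge(\|u_0\|/\varepsilon_0)^{4/(n-2)}$. Then Theorem 2 on $\mathbb R^n$ applies to $u_R$, with $U=0$ and $r=1$. Scaling back gives smoothness on $[\frac34R^2,R^2]$ and estimate (1.5) at $t=R^2$.

(b) Choose $L\to\infty$ and divergence-free fields $u_0^L\in C_c^\infty((-L/2,L/2)^n)$ with $u_0^L\to u_0$ in $L^2$ and $\|u_0^L\|\le\|u_0\|$. Let $u^L$ be a Leray–Hopf solution on $\mathbb R^n/L\mathbb Z^n$ with datum $u_0^L$.

Rescale to the unit torus and apply Theorem 2 with $U=0$ and $r=\sqrt t/L$. This gives (1.5) for $u^L$ whenever

$$
C_n\|u_0\|^{4/(n-2)}\le t\le L^2,
$$

with constants independent of $L$.

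The energy inequality bounds $u^L$ in $L^\infty_tL^2_x$ and $\nabla u^L$ in $L^2_tL^2_x$ on a period cell, uniformly in $L$. For $\psi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ and large $L$, test the equation with the periodic Leray projection of $\psi$. This gives

$$
\Big|\frac d{dt}(u^L,\psi)\Big|\le C\big(\|u_0\|+\|u_0\|^2\big)\|\psi\|_{H^{n+1}}.
$$

By the Aubin–Lions and Arzelà–Ascoli theorems, a subsequence converges strongly in $L^2_{\rm loc}([0,\infty)\times\mathbb R^n)$, and weakly in $L^2_{\rm loc}(\mathbb R^n)$ at every time.

The limit is weakly continuous and has datum $u_0$. It satisfies (1.2) for compactly supported test fields, and hence for all of $\mathcal V$ by density. Lower semicontinuity gives (1.3) for $s=0$, and the uniform bounds (1.5) pass to the limit. ∎

## Appendix. Proof of (R)

For Euclidean domains this is classical. We give a short proof on manifolds, using a version of Angenent's parameter trick [16].

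By induction on $k$, it suffices to treat the shifted problem $a(v,\varphi)+(v,\varphi)=(F,\varphi)$. By the closed graph theorem, it then suffices to show that $F\in H^k$ implies $v\in H^{k+2}$.

**The pressure.** The divergence maps $H_0^1(M;TM)$ onto the mean-zero functions in $L^2$. Indeed, since $M$ is connected, such a function is a finite sum of mean-zero functions supported in coordinate balls or half-balls. In each chart, $\sqrt{\det g}\,\operatorname{div}v=\partial_i(\sqrt{\det g}\,v^i)$, so the Euclidean result for Lipschitz domains [18, Section III.3] applies.

Put $\mathcal X=W\times(L^2/\mathbb R)$ and define $\mathcal B:\mathcal X\to\mathcal X'$ by

$$
\langle\mathcal B(v,p),(\varphi,q)\rangle=a(v,\varphi)+(v,\varphi)-(p,\operatorname{div}\varphi)-(q,\operatorname{div}v).
$$

The divergence is surjective, and by (K) the shifted form is coercive on its kernel $V$. Under these two conditions, Brezzi's theorem [17] says that $\mathcal B$ is an isomorphism. Our field $v$ is the first component of $(v,p)=\mathcal B^{-1}\ell$, where $\ell(\varphi,q)=(F,\varphi)$.

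**Tangential derivatives.** Let $Y_1,\dots,Y_N$, with $N\le k+1$, be smooth vector fields tangent to $\Sigma$. For $s\in\mathbb R^N$, let $\Phi_s$ be the composition of their flows at times $s_1,\dots,s_N$. These diffeomorphisms preserve each boundary component. The space $\mathcal X$ does not depend on the metric and is preserved by pullback. Therefore

$$
(\Phi_s^*v,\Phi_s^*p)=\mathcal B_s^{-1}\ell_s,
$$

where $\mathcal B_s$ and $\ell_s$ are built from $\Phi_s^*g$, $\Phi_s^*\alpha$ and $\Phi_s^*F$.

The map $s\mapsto\mathcal B_s$ is smooth in operator norm. The map $s\mapsto\ell_s\in\mathcal X'$ is $C^{k+1}$. To see this, let $k$ derivatives fall on $F$ and move the last one onto $\varphi$ by integration by parts. No boundary term arises, because the generating fields are tangent to $\Sigma$.

Hence $s\mapsto(\Phi_s^*v,\Phi_s^*p)$ is $C^{k+1}$ in $\mathcal X$. The mean of $\Phi_s^*p$ is smooth in $s$, by a change of variables. Differentiating at $s=0$ gives

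$$
\mathcal L_{Y_1}\cdots\mathcal L_{Y_N}v\in H^1,\qquad Y_1\cdots Y_Np\in L^2,
$$

where $\mathcal L$ is the Lie derivative. This proves interior regularity. It also shows that, in boundary normal coordinates, $\mathbf y=(v,\partial v,p)$ has $k+1$ tangential derivatives in $L^2$.

**Normal derivatives.** In the interior we have

$$
\operatorname{div}v=0,\qquad -\Delta v-\operatorname{Ric}v+v+\nabla p=F,
$$

where $\Delta$ is the connection Laplacian. Work in boundary normal coordinates, with normal variable $x^n$. The normal derivative of the first equation determines $\partial_n^2v^n$. The normal component of the second equation then determines $\partial_np$, and its tangential components determine $\partial_n^2v^i$ for $i<n$. Together with $\partial_n\partial_iv=\partial_i\partial_nv$, this gives

$$
\partial_n\mathbf y=\sum_{i<n}B_i\,\partial_i\mathbf y+B_0\,\mathbf y+B'F
$$

with smooth coefficient matrices. Induction on the number of normal derivatives yields $\mathbf y\in H^{k+1}$ up to the boundary. Hence $v\in H^{k+2}$. ∎

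## References

1. Y. Shao, G. Simonett, M. Wilke, *The Navier–Stokes equations on manifolds with boundary*, arXiv:2311.01221.
2. J. P. Kelliher, C. Lacave, M. C. Lopes Filho, H. J. Nussenzveig Lopes, E. S. Titi, *Large time behavior for the 3D Navier–Stokes with Navier boundary conditions*, arXiv:2303.03489.
3. W. Feng, W. Wang, X. Xu, *Exponential decay for the 3D Boussinesq equations with Navier boundary conditions*, arXiv:2608.00972.
4. M. Samavaki, J. Tuomela, *Navier–Stokes equations on Riemannian manifolds*, J. Geom. Phys. 148 (2020), 103543.
5. J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934), 193–248.
6. T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984), 471–480.
7. J. G. Heywood, *The Navier–Stokes equations: on the existence, regularity and decay of solutions*, Indiana Univ. Math. J. 29 (1980), 639–681.
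8. P. Braz e Silva, J. P. Zingano, P. R. Zingano, *Some remarks on the regularity time of Leray solutions to the Navier–Stokes equations*, arXiv:1706.10173.
9. E. Hopf, *Über die Anfangswertaufgabe für die hydrodynamischen Grundgleichungen*, Math. Nachr. 4 (1951), 213–231.
10. V. Priebe, *Solvability of the Navier–Stokes equations on manifolds with boundary*, Manuscripta Math. 83 (1994), 145–159.
11. J. Serrin, *The initial value problem for the Navier–Stokes equations*, in *Nonlinear Problems*, Univ. of Wisconsin Press, 1963, 69–98.
12. C. P. Calderón, *Existence of weak solutions for the Navier–Stokes equations with initial data in $L^p$*, Trans. Amer. Math. Soc. 318 (1990), 179–200.
13. C. Foias, G. Prodi, *Sur le comportement global des solutions non-stationnaires des équations de Navier–Stokes en dimension 2*, Rend. Sem. Mat. Univ. Padova 39 (1967), 1–34.
14. A. Azouani, E. Olson, E. S. Titi, *Continuous data assimilation using general interpolant observables*, J. Nonlinear Sci. 24 (2014), 277–304.
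15. G. Lebeau, L. Robbiano, *Contrôle exact de l'équation de la chaleur*, Comm. Partial Differential Equations 20 (1995), 335–356.
16. S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.
17. F. Brezzi, *On the existence, uniqueness and approximation of saddle-point problems arising from Lagrangian multipliers*, RAIRO Anal. Numér. 8 (1974), 129–151.
18. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.
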